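\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Flexibility of Veech groups of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Veech groups of closed translation surfaces obey strong arithmetic constraints. We show that these constraints disappear for dilation surfaces. Any finite set of parabolic or hyperbolic matrices, with separated fixed points and large enough norms, lies in the discrete Veech group of a closed dilation surface. This extends Thurston's construction from two directions to any number of directions. We also determine entire Veech groups. In every rank at least two, they fill an open subset of the deformation space of Fuchsian groups freely generated by parabolics, and every finitely generated subfield of $\R$ is the trace field of one of them. Finally, we answer a question of Wang by giving a dilation surface with nontrivial holonomy and infinitely generated Veech group.
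\end{abstract}
\maketitle

\section{Introduction}

This paper is about the affine symmetries of \emph{dilation surfaces}. These are closed surfaces assembled from Euclidean polygons whose parallel sides are matched by translations and dilations. The dilation factors accumulated along loops form the \emph{holonomy} $\rho:\pi_1(X)\to\R_+$, and $X$ is a translation surface when $\rho$ is trivial. The derivatives of the affine automorphisms of $X$, taken up to scale, form its \emph{Veech group} $\SL(X)\subset\PSL(2,\R)$.

For translation surfaces, deciding which Fuchsian groups are Veech groups is a long-standing problem, and there are strong arithmetic restrictions. If the Veech group contains a hyperbolic element, its trace field is a number field \cite{Th,KS}. If it contains two non-commuting parabolic elements, this field is totally real \cite{HL}. Cross-ratios of completely periodic directions are algebraic \cite{CS}.

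\medskip
\noindent\textbf{The Realization Problem.} In \cite{W}, Wang asked which subgroups of the mapping class group can act affinely on a dilation surface. She adapted Thurston's construction to realize two multitwists at once, and asked how large the Veech group of a dilation surface can be. We study the problem from the side of the matrices.

\textbf{Question:} Which subgroups of $\PSL(2,\R)$ are contained in, or equal to, the Veech group of a closed dilation surface of genus at least two?

Each new generator imposes a number of conditions proportional to the dimension of the moduli space. One might therefore expect groups with many generators to be rare, as they are for translation surfaces. Our main theorem says that they are not.

\begin{thm}\label{thm:main}
For every $r\ge1$ and $\delta>0$ there is a number $N$ with the following property. Let $A_1,\dots,A_r\in\PSL(2,\R)$ be parabolic or hyperbolic elements of norm at least $N$. Suppose that their fixed points in $\RP$, one for each parabolic and two for each hyperbolic element, are at pairwise distance at least $\delta$. Then $A_1,\dots,A_r$ lie in the Veech group of a closed dilation surface $X$. This surface has genus at least two, nontrivial holonomy and discrete Veech group.

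If all the $A_i$ are parabolic, we may choose $X$ so that each $A_i$ is the derivative of a power of a single Dehn twist.
\end{thm}

No condition is placed on the entries of the matrices. In particular, any finitely many directions are the parabolic directions of one surface, and every real Schottky group with separated fixed points and sufficiently long generators acts affinely on a closed surface. Some lower bound on the norms is necessary, since otherwise the $A_i$ need not generate a discrete group.

Next we control the entire Veech group. For real $x$ and $t\neq0$, put
\[
P_\infty=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
P(x,t)=\begin{bmatrix}1+tx&-tx^2\\ t&1-tx\end{bmatrix}.
\]
The matrices $P(x,t)$ are the parabolic elements with fixed point $x$.

\begin{thm}\label{thm:exact}
Let $x=(x_1,\dots,x_r)\in(0,1)^r$, with $1,x_1,\dots,x_r$ linearly independent over $\Q$. There are a neighborhood $\cU$ of $x$ and a nonempty open set $\mathcal T\subset\R_+^r$ such that, for all $x'\in\cU$ and $t\in\mathcal T$, the free group
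\[
\Pi(x',t)=\langle P_\infty,\;P(x'_1,t_1),\dots,P(x'_r,t_r)\rangle
\]
is equal to the Veech group of a closed dilation surface with nontrivial holonomy.
\end{thm}

Up to conjugacy, these groups form an open subset of the $(2r-1)$-dimensional space of groups generated by $r+1$ parabolics. So Veech groups of closed dilation surfaces vary in families of arbitrarily large dimension.

\begin{cor}\label{cor:field}
Every finitely generated subfield of $\R$ is the trace field of a non-elementary Veech group of a closed dilation surface.
\end{cor}

Our last result answers Question (5) in the final section of \cite{W}.

\begin{thm}\label{thm:infgen}
There is a closed dilation surface of genus $4$ with nontrivial holonomy whose Veech group is discrete and not finitely generated.
\end{thm}

Theorems \ref{thm:main} and \ref{thm:exact} rest on an interpolation result, Proposition \ref{prop:interp}. It provides a stack of horizontal cylinders whose bottom-to-top map is the identity in $r$ prescribed directions simultaneously. For translation surfaces the Sah--Arnoux--Fathi invariant obstructs this. Once dilations are allowed, an irrational rotation becomes a product of involutions and the obstruction vanishes. We then cut the stack into strips and reconnect them into a single cylinder in all $r$ directions at once.

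\medskip
\noindent\textbf{Related references.} Duryev, Fougeron and Ghazouani \cite{DFG} began the study of Veech groups of dilation surfaces and found examples with two non-commuting parabolics. Boulanger, Fougeron and Ghazouani \cite{BFG} computed the Veech group of one such example, the disco surface. Our use of hyperbolic closed geodesics in Section \ref{sec:exact} is in the spirit of these two papers. Wang's construction \cite{W} treats general pairs of filling multicurves, and Tahar \cite{Ta} gave geometric conditions that force the Veech group to be small. We know of no earlier construction that prescribes four general parabolic directions on a closed surface of higher genus. For dilation surfaces of infinite type every countable subgroup of $\SL(2,\R)$ occurs \cite{MM}, but that construction uses the infinite topology. Infinitely generated Veech groups of translation surfaces were found by McMullen \cite{Mc} and by Hubert and Schmidt \cite{HS}, and Section \ref{sec:infgen} follows the strategy of \cite{HS}.

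The interpolation argument is inspired by the functional completeness of finite simple groups \cite{MR,Ba}. It takes place in groups of the kind studied by Stein \cite{St}. Lemma \ref{lem:ten} uses the displacement trick of Burago, Ivanov and Polterovich \cite{BIP}; see Guelman and Liousse \cite{GL} for related uniform bounds in groups of affine interval exchanges.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:background} fixes conventions and describes stacks of cylinders. The interpolation result is proved in Section \ref{sec:interp}. In Section \ref{sec:construction} we deduce Theorem \ref{thm:main}. Theorem \ref{thm:exact} and Corollary \ref{cor:field} are proved in Section \ref{sec:exact}, and Theorem \ref{thm:infgen} in Section \ref{sec:infgen}. We close with some questions.

\section{Background}\label{sec:background}

\subsection{Dilation surfaces and Veech groups}

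A \textbf{dilation surface} is a closed connected oriented surface with an atlas, defined off a finite set, whose transition maps have the form $z\mapsto az+b$ with $a>0$. Each exceptional point must have a neighborhood isomorphic to a Euclidean cone of angle $2\pi k$. Thus, as in \cite{DFG,W}, the holonomy around each cone point is trivial. Points of angle $2\pi$ are regarded as regular.

Postcomposing the charts with $g\in\SL(2,\R)$ conjugates the Veech group by $g$. In genus at least two, the Veech group is either discrete or conjugate to the upper triangular group \cite{DFG}. So it is discrete whenever it contains two parabolics with different fixed points. A regular closed geodesic is \textbf{hyperbolic} if its holonomy is nontrivial.

The \textbf{slope} of a vector $(\xi,\eta)$ is $\xi/\eta$, so the horizontal direction has slope $\infty$. The matrix $P(x,t)$ sends $v=(\xi,\eta)$ to $v+t(\xi-x\eta)(x,1)$. It acts on slopes $\theta$ by adding $t$ to $1/(\theta-x)$.

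A flat cylinder of slope $x\ne\infty$ has coordinates $u=\xi-x\eta\in[0,\ell]$ and $\eta\in\R/c\Z$. We call $c/\ell$ its \textbf{weight}. It does not depend on the scale of the chart, and for fixed $x$ it is inversely proportional to the modulus.

\begin{lem}\label{lem:twist}
If $X$ decomposes into flat cylinders of slope $x$, and $t$ is an integer multiple of each of their weights, then $P(x,t)$ is the derivative of an affine multitwist in these cylinders.
\end{lem}

\begin{proof}
On each cylinder, the map $(u,\eta)\mapsto(u,\eta+tu)$ has derivative $P(x,t)$ and is the identity on the boundary.
\end{proof}

We will also use the \textbf{slit construction}: cut two surfaces along horizontal segments and reglue the sides crosswise by dilations. If at least one of the two segments has distinct regular endpoints, the result is again a dilation surface. Indeed, at each end we insert a sector of angle $2\pi$ into an existing cone, and the dilation factors on the two sides of this sector cancel.

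\subsection{Stacks of cylinders}

Let $S=\R/\Z$. Intervals and arcs will be of the form $[a,b)$. A \textbf{gluing map} is a bijection $T$ of $S$ that is affine and increasing on each arc of a finite partition. It is an \textbf{interval exchange} if its derivative is always $1$. A \textbf{breakpoint} is a point near which $T$ is not affine. A \textbf{swap} is a gluing map that exchanges two disjoint arcs affinely and fixes everything else. We require the closures of the two arcs to meet in at most one point.

A \textbf{word} is a formal expression
\[
W=R\,T_{m-1}\,R\cdots T_1\,R\qquad(m\ge1),
\]
where the $T_i$ are gluing maps. It stands for a stack of $m$ copies of the \textbf{unit cylinder} $S\times[0,1]$, with the top of the $i$th glued to the bottom of the next by $T_i$. Replacing each letter $R$ by the rotation $R_x(y)=y+x$ gives a gluing map $W(x)$. This is the map from the bottom of the stack to its top along trajectories of slope $x$.

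If $W,W'$ are words and $T$ is a gluing map, then $W'TW$ is a word, and we omit $T$ when it is the identity. We \textbf{close $W$ by $\tau$} by gluing the top of the stack to its bottom with the gluing map $\tau$. Twisting once in every unit cylinder gives an affine automorphism with derivative $P_\infty$.

We must check the holonomy around the singular points. For a gluing map $T$, put
\[
\nu_T(y)=T^{-1}\big(T(y^-)\big),
\]
where $T(y^-)$ is the left limit. This permutation fixes all points other than breakpoints. The points of one cycle of $\nu_T$ become a single point of the surface. Going around that point shows that its angle is $2\pi$ times the length of the cycle, and that its holonomy is the product of $T'(y^+)/T'(y^-)$ over the cycle. We call $T$ \textbf{balanced} if each of these products is $1$. A word is balanced if all its gluing maps are.

Closing a balanced word by a balanced map gives a dilation surface. If one of the gluing maps $T$ is not an interval exchange, the holonomy is nontrivial: consider a loop that crosses $T$ upward and then downward at points where $T'$ takes different values.

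\begin{lem}\label{lem:balanced}
\begin{enumerate}
\item[(a)] Interval exchanges and swaps are balanced. So is every gluing map $T$ whose breakpoints form one cycle of $\nu_T$.
\item[(b)] Let $0<\eps<1$ and let $T$ be a gluing map supported in $[0,\eps/2)$. Then $T\sigma$ is balanced for some interval exchange $\sigma$ supported in $[0,\eps)$. We can take $\sigma$ to permute arcs of rational length that start at breakpoints of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) This is clear for interval exchanges. The product of $T'(y^+)/T'(y^-)$ over all of $S$ is $1$, which handles the case of one cycle. For a swap of adjacent arcs, the three endpoints form one cycle. For any other swap, the left endpoints form one cycle and the right endpoints another, and in each the two ratios are reciprocal.

(b) Let $\mathcal B\subset[0,\eps/2]$ be the set of breakpoints of $T$, which we may assume nonempty. Choose $y_1,\dots,y_n\in\mathcal B$, one from each cycle of $\nu_T$. Choose a small rational $d>0$ so that the closed arcs $[y_i,y_i+d]$ are disjoint, lie in $[0,\eps)$, and contain no other points of $\mathcal B$. Let $\sigma$ translate $[y_i,y_i+d)$ to $[y_{i+1},y_{i+1}+d)$, with indices modulo $n$.

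On $\mathcal B$ we have $\nu_{T\sigma}=\sigma^{-1}\nu_T$, so $\mathcal B$ is a single cycle of $\nu_{T\sigma}$. The only other possible breakpoints are the points $y_i+d$. They form one cycle, with product $\prod_i T'(y_i^+)/T'(y_{i+1}^+)=1$. Since the total product is $1$, the product over $\mathcal B$ is also $1$.
\end{proof}

\section{Realizing return maps in several directions}\label{sec:interp}

In this section we prescribe $W(x)$ for finitely many slopes $x$ at once. The difficulty is that a word contains only positive powers of $R$, so a rotation cannot be undone by inserting its inverse.

Fix a $\Q$-vector space $\cV\subset\R$ containing $1$. A map is \textbf{defined over $\cV$} if it is given on finitely many intervals with endpoints in $\cV$ by formulas $y\mapsto qy+a$, with $q\in\Q_{>0}$ and $a\in\cV$. A word is defined over $\cV$ if its gluing maps are. Everything in this section will be defined over $\cV$.

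\subsection{Products of involutions}

A \textbf{domain} is a nonempty finite union of intervals with endpoints in $\cV$. An \textbf{isomorphism} of domains is a bijection defined over $\cV$, and $G(B)$ denotes the group of isomorphisms of a domain $B$ with itself.

Any two domains are isomorphic. To see this, first translate their components to form intervals $[0,a)$ and $[0,b)$. Choose positive rationals $p<b/a<q$. Cut $[0,a)$ at $(qa-b)/(q-p)$, and scale the two parts by $p$ and $q$.

Call an involution $\iota\in G(B)$ \textbf{standard} if it moves some points and fixes others. At a fixed point the right derivative of $\iota$ is $1$, so the sign of $\iota(y)-y$ is constant on each affine piece. This sign splits $B$ into three domains, one fixed pointwise and two exchanged. It follows that any two standard involutions are conjugate in $G(B)$.

\begin{lem}\label{lem:ten}
Let $E\subsetneq B$ be intervals with endpoints in $\cV$. Every interval exchange $h\in G(B)$ supported in $E$ is a product of exactly ten standard involutions of $G(B)$.
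\end{lem}

\begin{proof}
Choose domains $E\subsetneq D\subsetneq D'\subsetneq B$. In this proof the identity counts as an involution.

\emph{Step 1: $h$ is a product of involutions of $G(D)$.} Let $\mathcal N$ be the normal subgroup of $G(D)$ generated by involutions. For $L>0$ and $a$ in $\cV$, use an isomorphism to copy the rotation by $a$ of $[0,L)$ onto a proper subdomain of $D$. Let $[L,a]$ be the class of this copy in $G(D)/\mathcal N$. Two copies on disjoint subdomains are conjugate by an involution. Any two copies are joined by a chain of copies in which consecutive subdomains are disjoint. So $[L,a]$ is well defined.

Clearly $[L,a+b]=[L,a][L,b]$ and $[2L,2a]=[L,a]$. Now let $0\le a<L$. To rotate $[0,2L)$ by $a$, we can rotate each half by $a$ and then exchange $[0,a)$ with $[L,L+a)$. Hence $[2L,a]=[L,a]^2$, and
\[
[L,a]=[2L,2a]=[2L,a]^2=[L,a]^4 .
\]
So $[L,a]^3=1$. Applying this to $a/3$ gives $[L,a]=[L,a/3]^3=1$. Finally, $h$ is a product of exchanges of two adjacent subintervals of $E$, and each of these is a rotation of a subinterval. Thus $h\in\mathcal N$.

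\emph{Step 2: $h$ is a product of five involutions of $G(D')$.} Write $h=\iota_1\cdots\iota_n$ as in Step 1, and put $u_i=\iota_{i+1}\cdots\iota_n$, so that $u_0=h$ and $u_n=1$. Choose disjoint subdomains $D_1=D,D_2,\dots,D_n$ of $D'$, each identified with $D$ by an isomorphism. Let $f^{(i)}$ denote the copy of $f\in G(D)$ on $D_i$, and let $\kappa$ be the cyclic shift $D_i\to D_{i+1}$. Put
\[
\iota=\prod_i\iota_i^{(i)},\qquad u=\prod_i u_i^{(i)} .
\]
Since $\iota_i=u_{i-1}u_i^{-1}$, we have $\iota=h\,(\kappa u\kappa^{-1})\,u^{-1}$, that is,
\[
h=\iota\,(u\kappa u^{-1})\,\kappa^{-1}.
\]
Here $\iota$ is an involution, and a cyclic shift is a product of two involutions.

\emph{Step 3.} Let $\iota_0$ be a standard involution of the domain $B\setminus D'$. Any involution $\iota$ supported in $D'$ is the product of $\iota\iota_0$ and $\iota_0$, and both are standard in $G(B)$.
\end{proof}

\subsection{The interpolation}

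\begin{prop}\label{prop:interp}
Let $x_1,\dots,x_r\in\cV$ be distinct modulo $1$. There is an arc $J\subset S$ with the following property. For any interval exchanges $g_1,\dots,g_r$ defined over $\cV$ and supported in $J$, there is a balanced word $W$ defined over $\cV$ with $W(x_j)=g_j$ for all $j$.
\end{prop}

\begin{proof}
Choose a rational $\eps\in(0,1)$ so small that the translates $C+x_j$ of the arc $C=[0,\eps)$ are pairwise disjoint. The arcs $C-x_j$ are then pairwise disjoint too. Put
\[
B=[0,\tfrac\eps2),\qquad E_0=[\tfrac\eps8,\tfrac\eps4),\qquad J=[\tfrac\eps4,\tfrac{3\eps}8),\qquad E=E_0\cup J .
\]
We first control the maps $W(x_j)$ on $C$, at the cost of an error on $S\setminus C$ that does not depend on what we prescribe. We then cancel the error.

\emph{Step 1: distinguishing the slopes.} Let $\pi_1,\dots,\pi_r$ be interval exchanges of $C$. Define $T$ on $C+x_j$ by
\[
T(y+x_j)=\pi_j(y)-x_j .
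\]
The complements of $\bigcup_j(C+x_j)$ and $\bigcup_j(C-x_j)$ have equal length, so $T$ extends to an interval exchange of $S$. In slope $x_j$, the balanced word $RTR$ acts on $C$ by $\pi_j$ and on $S\setminus C$ by some interval exchange.

Fix a standard involution $s\in G(B)$ that is an interval exchange. By the above, there are balanced words $U_0,U_1,\dots,U_r$ such that $U_k(x_j)$ restricts on $C$ to $s$ if $j=k$, and to the identity otherwise.

\emph{Step 2: control on $C$.} For $f\in G(B)$, take $\sigma$ from Lemma \ref{lem:balanced}(b) and form the balanced word
\[
[f]=U_0\,(f\sigma)\,U_0\,\sigma^{-1}\,U_0 .
\]
In each slope $x_j$ it acts on $C$ by $f$. On $S\setminus C$ it acts by $U_0(x_j)^3$, which does not depend on $f$.

Now let $h=(h_1,\dots,h_r)$ be interval exchanges supported in $E$. By Lemma \ref{lem:ten} we can write $h_k=\prod_{i=1}^{10}f_{ki}\,s\,f_{ki}^{-1}$ with $f_{ki}\in G(B)$. Form the balanced word
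\[
V[h]=\prod_{k=1}^r\ \prod_{i=1}^{10}\ [f_{ki}]\,U_k\,[f_{ki}^{-1}] .
\]
In slope $x_j$ it acts on $C$ by $h_j$. The number and order of the factors are fixed, so its action on $S\setminus C$ is independent of $h$. Thus there are interval exchanges $\gamma_j$ supported in $S\setminus C$ such that
\[
V[h](x_j)=h_j\gamma_j\qquad\text{for all $h$ and $j$.}
\]

\emph{Step 3: cancelling the error.} Let $\phi$ be the swap of $S\setminus C$ with $E_0$. It is balanced and defined over $\cV$. The map $\beta_j=\phi\gamma_j\phi$ is an interval exchange supported in $E_0$. Put
\[
W=V[\mathrm{id}]\ \phi\ V[(\beta_j^{-2})_j]\ \phi\ V[(g_j\beta_j^{-1})_j].
\]
The maps $\gamma_j$, $\beta_j$ and $g_j$ have disjoint supports, so they commute. Therefore
\[
W(x_j)=\gamma_j\cdot\gamma_j^{-2}\beta_j\cdot g_j\beta_j^{-1}\gamma_j=g_j.\qedhere
\]
\end{proof}

\section{Dilation surfaces coming from many parabolic elements}\label{sec:construction}

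\subsection{Transparent words and an example}

Fix slopes $x=(x_1,\dots,x_r)$ that are distinct modulo $1$. A balanced word $W$ is \textbf{transparent} if $W(x_j)=\mathrm{id}$ for every $j$. Transparent words exist by Proposition \ref{prop:interp}.

In each slope, only finitely many trajectories starting on the bottom circle meet a breakpoint. A \textbf{partition for $W$} is a partition of $S$ into arcs whose endpoints include the starting points of these trajectories, for all the slopes $x_j$. If $I$ is one of the arcs, the trajectories of slope $x_j$ from $I$ sweep out a parallelogram that ends at the copy of $I$ in the top circle. In the chart of the first cylinder, its height is
\begin{equation}\label{eq:height}
c_j(I)=\frac1{D_1}+\dots+\frac1{D_m},
\end{equation}
where $D_i$ is the derivative on $I$ of the map from the bottom of the first cylinder to the bottom of the $i$th. We call $c(I)=(c_j(I))_j\in\R_+^r$ the \textbf{height vector} of $I$.

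Suppose that we close $W$ by a balanced map $\tau$ that permutes the arcs affinely. An increasing affine bijection of an arc with itself is the identity. So each cycle of $\tau$ gives a flat cylinder in each of the $r$ slopes, and these cylinders fill the surface. The $r$ weights belonging to a cycle form the vector
\begin{equation}\label{eq:weight}
\sum_{I\text{ in the cycle}}\frac{c(I)}{|I|}.
\end{equation}
The same holds for several transparent words glued to each other arc by arc.

\begin{ex}\label{ex}
Take $r=1$ and $x_1=0$. The word $R$ is transparent. Close it by the swap of $K'=[0,\frac15)$ with $K=[\frac15,\frac35)$. We obtain a genus two surface $X_0$ with nontrivial holonomy and one cone point, of angle $6\pi$. Its two vertical cylinders have weights $5+\frac52=\frac{15}2$ and $\frac52$. So $\SL(X_0)$ contains $P_\infty$ and $P(0,\frac{15}2)$.
\end{ex}

We will need to move the slopes. Suppose that $1,x_1,\dots,x_r$ are linearly independent over $\Q$ and lie in a finite-dimensional space $\cV$. Extend them to a basis of $\cV$. For $x'\in\R^r$, let $\psi:\cV\to\R$ be the $\Q$-linear map that sends $x_j$ to $x'_j$ and fixes the other basis vectors, including $1$. Given a map defined over $\cV$, replace each piece $y\mapsto qy+a$ on $[b,b')$ by $y\mapsto qy+\psi(a)$ on $[\psi(b),\psi(b'))$. We call this its \textbf{deformation} to $x'$.

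\begin{lem}\label{lem:deform}
Let $W$ be transparent for $x$, and suppose that $W$ and a partition for it are defined over $\cV$. For $x'$ close to $x$, their deformations are a transparent word for $x'$ and a partition for it, with the same height vectors. A balanced map over $\cV$ that permutes the arcs deforms to a balanced map that permutes the deformed arcs in the same way.
\end{lem}

\begin{proof}
Consider the finitely many points of $\cV$ that occur as endpoints of pieces or arcs, or as their images along the stack in the slopes $x_j$. All the assertions depend only on the derivatives $q$, on $\Q$-linear equations among these points and $1,x_1,\dots,x_r$, and on the order of these points. The derivatives are unchanged, $\psi$ preserves the equations, and $\psi$ preserves the order when $x'$ is close to $x$.
\end{proof}

\subsection{The construction}

From now on, $1,x_1,\dots,x_r$ are linearly independent over $\Q$. In this subsection $\cV$ is their span.

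\begin{lem}\label{lem:span}
There is a transparent word over $\cV$ whose height vectors span $\R^r$ and whose gluing maps are not all interval exchanges.
\end{lem}

\begin{proof}
In the arc $J$ of Proposition \ref{prop:interp}, choose rational arcs $K,K_1,I_1,\dots,I_r$ of equal length with disjoint closures. Let $V$ be a balanced word such that $V(x_j)$ is the swap of $K$ with $I_j$, and let $W_0$ be a transparent word. For $n\geq2$, let $\phi_n$ be the swap of $K$ with a rational subarc of $K_1$ of length $|K|/n$. The word $V\phi_nW_0\phi_nV$ is transparent.

Start at a point of $I_k$. In slope $x_k$, the trajectory enters $W_0$ with derivative $1/n$, so its height \eqref{eq:height} is at least $n$. In any other slope $x_j$, both copies of $\phi_n$ act on it as the identity, so its height is bounded independently of $n$. For large $n$ we thus get $r$ height vectors that form a diagonally dominant matrix.
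\end{proof}

\begin{prop}\label{prop:onecyl}
There are a neighborhood $\cU_0$ of $x$ and a product $\cW\subset\R_+^r$ of bounded nonempty open intervals such that, for all $x'\in\cU_0$ and $w\in\cW$, there is a dilation surface $Z(x',w)$ with the following properties.
\begin{enumerate}
\item[(a)] It is made of a fixed number of unit cylinders, has genus at least two, and has nontrivial holonomy.
\item[(b)] In each slope $x'_j$ it is a single flat cylinder of weight $w_j$, with cone points on both sides.
\item[(c)] It contains a horizontal segment with distinct regular endpoints that crosses each of these $r$ cylinders exactly once.
\end{enumerate}
\end{prop}

\begin{proof}
Take the word $W$ of Lemma \ref{lem:span}, and a partition for it over $\cV$ with $k_0\ge2$ arcs. Refining the partition, we may assume that $k=k_0+r$ is odd. Deform both to $x'$ by Lemma \ref{lem:deform}. Select $r$ arcs with linearly independent height vectors, and cut each of them in two at an arbitrary interior point. Label the resulting arcs $I_a$, $a\in\Z/k$, in cyclic order, and let $y_a$ be the left endpoint of $I_a$.

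Let $\alpha$ map each $I_a$ affinely onto $I_{-a}$, and let $\beta$ map each $I_a$ affinely onto $I_{1-a}$. One checks that
\[
\nu_\alpha(y_a)=\nu_\beta(y_a)=y_{a-2}.
\]
Since $k$ is odd, the $y_a$ form one cycle. So $\alpha$ and $\beta$ are balanced, and each produces one cone point of angle $2\pi k$.

Let $Z$ be the word $W\beta W\alpha W$ closed by the identity. Then (a) holds. In each slope $x'_j$, the return map to the closing circle is $\beta\alpha$, which sends $I_a$ to $I_{a+1}$. So $Z$ is a single cylinder in this slope, with the cone point of $\alpha$ on both sides. The arc $I_0$ of the closing circle satisfies (c). By \eqref{eq:weight}, the vector of weights is
\[
3\sum_{I\text{ not cut}}\frac{c(I)}{|I|}+3\sum_{I\text{ cut}}z_I\,c(I),\qquad z_I=\frac1{l_I}+\frac1{|I|-l_I},
\]
where $l_I$ and $|I|-l_I$ are the lengths of the two parts of $I$. Each $z_I$ takes every value in $[4/|I|,\infty)$, independently of the others. So the possible weight vectors fill a translate of a fixed cone with nonempty interior, and the translation vector depends continuously on $x'$. A small box $\cW$ in the interior of this set at $x'=x$ remains inside it for $x'$ near $x$.
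\end{proof}

\begin{cor}\label{cor:parabolic}
There is a number $t_0$ such that for all $x'\in\cU_0$, and all $t_j$ with $|t_j|\ge t_0$, the matrices $P(x'_j,t_j)$ are derivatives of powers of single Dehn twists on one surface $Z(x',w)$.
\end{cor}

\begin{proof}
If $|t_j|$ is large, one of the numbers $|t_j|/n$, with $n$ a positive integer, lies in the $j$th side of $\cW$. Take it as $w_j$ and apply Lemma \ref{lem:twist}.
\end{proof}

The surfaces $Z(x',w)$ in the corollary have discrete Veech group, because it also contains $P_\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails for some $r$ and $\delta$. Then there is a sequence of counterexamples in which all the norms tend to infinity. Passing to a subsequence, we may assume that each $A_i$ has constant type and that all the fixed points converge. Their limits are distinct.

We first replace each hyperbolic element by two parabolics. For $\mu>1$ and $\kappa=(\mu^2-1)/(\mu^2+1)$, direct multiplication gives
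\[
\begin{bmatrix}\mu^2&0\\0&\mu^{-2}\end{bmatrix}
=\begin{bmatrix}1+\kappa&\kappa\mu\\-\kappa/\mu&1-\kappa\end{bmatrix}
\begin{bmatrix}1+\kappa&-\kappa/\mu\\ \kappa\mu&1-\kappa\end{bmatrix}.
\]
The two factors are parabolic, with fixed points $-\mu$ and $1/\mu$. As $\mu\to\infty$, their norms tend to infinity and their fixed points tend to $\infty$ and $0$. Each hyperbolic $A_i$ is conjugate to such a diagonal matrix by a convergent sequence of matrices, with $\mu\to\infty$. So it suffices to realize $k\le 2r$ parabolic elements whose norms tend to infinity and whose fixed points tend to distinct points $\theta_1,\dots,\theta_k$.

After a conjugation, the $\theta_j$ are finite. The functions $1$ and $1/(u-\theta_j)$ of $u$ are linearly independent. So for all but countably many real $u$, the numbers $1$ and $x_j=1/(u-\theta_j)$ are linearly independent over $\Q$. Conjugate by the element $\theta\mapsto1/(u-\theta)$ of $\PSL(2,\R)$. Our parabolics become $P(x'_j,t_j)$ with $x'\to x$ and $|t_j|\to\infty$. Far enough along the sequence, Corollary \ref{cor:parabolic} realizes them on one surface. This is a contradiction.
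\end{proof}

\section{Realizing the whole Veech group}\label{sec:exact}

An affine automorphism cannot take the horizontal direction of one of our surfaces to a direction that has a hyperbolic closed geodesic. We will add so many of these geodesics that no room is left for unexpected automorphisms. Throughout this section $x$ is as in Theorem \ref{thm:exact}.

\subsection{Adding hyperbolic closed geodesics}

A \textbf{piece} is a transparent word closed by the swap $\tau$ of two arcs $K$ and $K'$, together with a partition whose arcs are permuted affinely by $\tau$. Each cycle of $\tau$ contains exactly one arc that does not lie in $K$. The copy of this arc in the top circle is the \textbf{port} of the cycle. It crosses each of the $r$ corresponding cylinders exactly once.

Suppose that we perform the slit construction along a port and either a port of another piece or the segment in Proposition \ref{prop:onecyl}(c). Then the two cycles merge and their weight vectors add. Either of the reglued segments serves as a port of the merged cycle.

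We call a regular closed geodesic in a piece \textbf{protected} if it meets the top circle only in the interior of $K$. Such a geodesic misses all the ports, so it survives these operations.

\begin{lem}\label{lem:far}
Let $\theta\in\R$ differ from every $x_j$ modulo $1$. There is a piece, deforming continuously with $x'$ near $x$, that has a port with distinct regular endpoints and has a protected hyperbolic closed geodesic of slope $\theta'$ for all $(x',\theta')$ near $(x,\theta)$.
\end{lem}

\begin{proof}
Apply Proposition \ref{prop:interp} to the $r+1$ slopes $x_1,\dots,x_r,\theta$, with $\cV$ spanned by these numbers and $1$. We get a transparent word $W$ such that $W(\theta)$ exchanges two arcs by translation. Choose a short rational arc $K'$ in the interior of one of them, so that trajectories of slope $\theta$ from its closure meet no breakpoint. Choose a rational arc $K$ whose interior contains the closure of $W(\theta)K'$ and whose closure misses that of $K'$. Close $W$ by the swap $\tau$ of $K$ and $K'$.

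The map $\tau W(\theta)$ sends the closure of $K'$ affinely into the interior of $K'$. Its attracting fixed point gives a protected hyperbolic closed geodesic. Take a $\tau$-invariant partition for $W$ over $\cV$, fine enough that some arc has closure disjoint from those of $K$ and $K'$. That arc is a port with distinct regular endpoints. Lemma \ref{lem:deform} provides the deformation. The strict inclusions used above persist under small changes of the gluing maps and of $\theta$.
\end{proof}

\begin{lem}\label{lem:near}
There are $\ell>0$ and $c\in\R_+^r$ such that, for $x'$ near $x$ and $0<\eps<\ell/2$, there is a piece with the following properties.
\begin{enumerate}
\item[(a)] One cycle, called special, has weight vector $(1/\eps+1/\ell)\,c$.
\item[(b)] For each $j$ and each $s\in(c_j/\ell,\,c_j/\eps)$ there is a protected hyperbolic closed geodesic of slope $x'_j+1/s$.
\item[(c)] There is at least one other cycle. The numbers of cycles and of unit cylinders are fixed, and the weights of the other cycles are bounded independently of $\eps$ and $x'$.
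\end{enumerate}
\end{lem}

\begin{proof}
Take a transparent word $W$ and a partition for it, both over the span of $1,x_1,\dots,x_r$, and deform them to $x'$. Fix a point $y_0$ in the interior of an arc $I$, and put $c=c(I)$. Changing the slope by $\delta$ shifts a trajectory by $\delta$ in each unit cylinder. Hence, by \eqref{eq:height}, we can choose $\ell$ so that for $x'$ near $x$ the arc $[y_0-\ell,y_0+2\ell]$ lies in the interior of $I$, and
\[
W(x'_j+\delta)(y)=y+c_j\delta\qquad\text{for }y\in[y_0-\ell,y_0],\quad 0\le c_j\delta\le\ell,
\]
along trajectories that meet no breakpoint.

Close $W$ by the swap $\tau$ of $K'=[y_0-\eps,y_0)$ and $K=[y_0,y_0+\ell)$, and add the three endpoints to the partition. Then (a) and (c) follow from \eqref{eq:weight}. If $\eps<c_j\delta<\ell$, then $W(x'_j+\delta)$ moves the closure of $K'$ into the interior of $K$. So $\tau W(x'_j+\delta)$ has an attracting fixed point in the interior of $K'$. Taking $s=1/\delta$ gives (b).
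\end{proof}

\subsection{Computing the Veech group}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Step 1: the surface.} Take $\cW$ from Proposition \ref{prop:onecyl}, and $\ell$ and $c$ from Lemma \ref{lem:near}. Fix $M$ with $M>c_j/\ell+w_j$ for all $j$ and all $w\in\cW$. By compactness of $\R/\Z$, we can find finitely many pieces as in Lemma \ref{lem:far}, and a neighborhood $\cU\subset\cU_0$ of $x$, with the following property. For $x'\in\cU$, every real slope at distance at least $1/M$ from all the sets $x'_j+\Z$ is the slope of a protected hyperbolic closed geodesic in one of these pieces. None of these choices depends on $\eps$. Below we take $\cU$ and then $\eps$ sufficiently small.

Let $x'\in\cU$, and let $t$ belong to the open set
\[
\mathcal T=(1/\eps+1/\ell)\,c+\cW .
\]
Start with the piece of Lemma \ref{lem:near}. Attach the finitely many pieces above to it one at a time, each along its port with regular endpoints, always using the port of a non-special cycle. Then attach one surface $Z(x',w)$ at the port of each cycle, choosing $w\in\cW$ as follows.

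For the special cycle, choose $w$ so that the total weight vector is $t$. The weights of the other cycles are bounded independently of $\eps$, while $t_j\to\infty$ as $\eps\to0$. So for each of these cycles we can choose $w$ so that the total weight in slope $x'_j$ has the form $t_j/n$ with $n\in\Z$, for every $j$.

Call the resulting surface $X$, and put $\Gamma=\SL(X)$ and $\Pi=\Pi(x',t)$. By Lemma \ref{lem:twist}, and because $X$ is made of unit cylinders, $\Pi\subset\Gamma$. The holonomy of $X$ is nontrivial because $X$ has hyperbolic closed geodesics.

\emph{Step 2: the limit set.} For small $\eps$, the intervals $\{|\theta-x'_j|\le2/t_j\}$ are disjoint and lie in $(0,1)$. By the ping-pong argument, $\Pi$ is discrete and freely generated by the given parabolics. Its limit set $\Lambda$ is a Cantor set, and each of its parabolic fixed points is $\Pi$-equivalent to one of $\infty,x'_1,\dots,x'_r$. Moreover $\RP\setminus\Lambda=\Pi F$, where
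\[
F=\{\theta\in[0,1]:|\theta-x'_j|\ge2/t_j\text{ for all }j\}.
\]

Let $\cH$ be the set of slopes of hyperbolic closed geodesics on $X$. It is $\Gamma$-invariant, and we claim that it contains $F$. By Step 1, it is enough to consider $\theta=x'_j+1/s$ with $M<|s|\le t_j/2$. Then $s$ or $s+t_j$ lies in
\[
(M,\;t_j-M)\subset(c_j/\ell,\;c_j/\eps).
\]
Since $P(x'_j,t_j)$ adds $t_j$ to $s$, Lemma \ref{lem:near}(b) gives $\theta\in\cH$. This proves the claim, and so $\RP\setminus\Lambda\subset\cH$.

All horizontal closed geodesics on $X$ have trivial holonomy, so $\infty\notin\cH$. Therefore $\Gamma\infty\subset\Lambda$, and the closure of $\Gamma\infty$ is exactly $\Lambda$. Thus $\Gamma$ preserves $\Lambda$. It is discrete, since it contains parabolics with different fixed points.

\emph{Step 3: the cusps.} Every limit point of a finitely generated Fuchsian group is either conical or a parabolic fixed point, and a parabolic fixed point of a Fuchsian group is never conical \cite{BM}. Let $g\in\Gamma$. The point $g\infty\in\Lambda$ is a parabolic fixed point of $\Gamma$. So it is not conical for $\Pi$, and hence it is a parabolic fixed point of $\Pi$. After multiplying $g$ by an element of $\Pi$, we may assume that $g\infty$ is one of $\infty,x'_1,\dots,x'_r$.

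The number $m$ of unit cylinders in $X$ is independent of $\eps$. Each maximal horizontal cylinder is a stack of unit cylinders glued by rotations, so the ratio of any two horizontal moduli is at most $m$. In slope $x'_j$, the cylinders belonging to our cycles are maximal by Proposition \ref{prop:onecyl}(b). One has weight $t_j$, and another has weight bounded independently of $\eps$. For small $\eps$ the ratio of their moduli exceeds $m$. Affine automorphisms preserve ratios of moduli of parallel flat cylinders, so $g\infty\ne x'_j$.

Hence $g$ fixes $\infty$. Since $\Gamma$ is discrete and contains $P_\infty$, the stabilizer of $\infty$ in $\Gamma$ is generated by $\theta\mapsto\theta+1/n$ for some integer $n\ge1$. It remains to exclude $n\ge2$.

There is a $d>0$, depending only on $x$, such that for every $n\ge2$ some point of $x_1+\frac1n\Z$ is at distance more than $d$ from $\bigcup_j(x_j+\Z)$. Indeed, for large $n$ this holds because $x_1+\frac1n\Z$ is $1/n$-dense. For each of the finitely many remaining $n$, the point $x_1+1/n$ is not in $\bigcup_j(x_j+\Z)$, by linear independence. We may assume that $|x'_j-x_j|<d/4$ and $2/t_j<d/4$ for all $j$. If $n\geq2$, some point of $x'_1+\frac1n\Z$ then lies in $F+\Z$, and so outside $\Lambda$. This is impossible, because $x'_1\in\Lambda$ and $\Lambda$ is $\Gamma$-invariant. So $n=1$ and $g\in\Pi$.
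\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:field}]
Write the field as $\Q(a_1,\dots,a_r)$ with $r\ge1$. In Theorem \ref{thm:exact}, choose $x'\in\cU\cap\Q^r$, and choose $t\in\mathcal T$ with $t_j\in a_j+\Q$ for all $j$. All entries of elements of $\Pi(x',t)$ lie in the given field, and $P_\infty P(x'_j,t_j)$ has trace $2+t_j$.
\end{proof}

\section{An infinitely generated Veech group}\label{sec:infgen}

We return to the surface $X_0$ of Example \ref{ex}, with coordinates $(\xi,\eta)\in[0,1)^2$. Its Veech group $\Gamma$ is discrete and non-elementary. Following \cite{HS}, we look for a point with infinite orbit that is periodic under every conjugate of the horizontal twist. Let $p=(\frac12,\frac18)$.

\begin{lem}\label{lem:orbit}
The orbit of $p$ under the affine automorphisms of $X_0$ is infinite and consists of points with rational coordinates.
\end{lem}

\begin{proof}
All the gluing data are rational, so saddle connections have rational vectors in our charts. An affine automorphism fixes the cone point, and it takes two independent saddle connection vectors to saddle connection vectors. So its derivative in these charts is a rational matrix. Joining a rational point to the cone point by a rational segment, we see that its image is rational.

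Let $|\cdot|_2$ be the $2$-adic absolute value. Suppose that the orbit contains a point with $|\eta|_2=n\ge8$, as it does for $n=8$. We will find one with $|\eta|_2\ge4n$.

The horizontal twist is $(\xi,\eta)\mapsto(\xi+\eta,\eta)$. So the orbit contains two points with $\xi$ in the interior of $K$ whose $\xi$-coordinates differ by $1/n$. The vertical cylinder through $K'$ and $K$ has coordinates $u\in(0,1)$ and $z\in\R/\frac{15}2\Z$, given by
\[
(u,z)=(5\xi,\,5\eta)\ \text{ over }K',\qquad
(u,z)=\big(\tfrac52(\xi-\tfrac15),\,5+\tfrac52\eta\big)\ \text{ over }K.
\]
The $u$-coordinates of our two points differ by $5/(2n)$, so one of them has $|u|_2\ge2n$. The vertical multitwist acts on this cylinder by $z\mapsto z+\frac{15}2u$. So the orbit contains all translates of that point by multiples of $15/(4n)$ in $z$. Two consecutive translates have $0<z<5$. Their $\eta$-coordinates differ by $3/(4n)$, so one of them has $|\eta|_2\ge4n$.
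\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infgen}]
Let $\Gamma_p\subset\Gamma$ consist of the derivatives of the automorphisms that fix $p$. Only finitely many automorphisms have scalar derivative, because they act freely on the oriented horizontal saddle connections. So $\Gamma_p$ has infinite index in $\Gamma$, by Lemma \ref{lem:orbit}.

Every rational point is periodic under the horizontal twist. By the same lemma, $\Gamma_p$ therefore contains a power of every $\Gamma$-conjugate of $P_\infty$, and so it has the same limit set as $\Gamma$. If $\Gamma_p$ were finitely generated, it would act on the convex hull of this limit set with a quotient of finite area. It would then have finite index in $\Gamma$. Hence $\Gamma_p$ is not finitely generated.

Let $Y\to X_0$ be a double cover branched exactly over $p$ and the cone point. It has genus $4$ and nontrivial holonomy, and its cone points are exactly the two ramification points. We show that $\SL(Y)$ is commensurable with $\Gamma_p$, as in the corresponding result of Gutkin and Judge \cite{GJ} for translation surfaces.

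Remove the branch points and the ramification points to get surfaces $X_0^\circ$ and $Y^\circ$ with a common universal cover. Let $\mathcal A$ be the group of affine automorphisms of this cover, and let $\mathcal D$ be the normal subgroup of those with scalar derivative. The group $\mathcal D$ acts freely on the oriented horizontal segments joining two punctures. These segments fall into finitely many orbits of $\pi_1(X_0^\circ)$. So $\pi_1(X_0^\circ)$ and $\pi_1(Y^\circ)$ have finite index in $\mathcal D$.

Thus $\mathcal D$ is finitely generated and has finitely many subgroups of each index. It follows that the normalizers of $\pi_1(X_0^\circ)$ and $\pi_1(Y^\circ)$ have finite index in $\mathcal A$. Their images in $\PSL(2,\R)$ are $\Gamma_p$ and $\SL(Y)$, so these groups are commensurable. Therefore $\SL(Y)$ is discrete and not finitely generated.
\end{proof}

\section{Further Questions}

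Our results leave the following problems open.
\begin{enumerate}
\item Is every finitely generated Fuchsian group of the second kind contained in the Veech group of a closed dilation surface of genus at least two? Our method needs generators of large norm, and it says nothing about groups close to a lattice.
\item Is each group in Theorem \ref{thm:main} equal to a Veech group? We prove equality only for the groups of Theorem \ref{thm:exact}. The surfaces that we build for purely hyperbolic groups always have additional parabolic symmetries.
\item What is the least genus in which $r$ generic directions can all be parabolic? The surfaces constructed here have very large genus.
\item Which Fuchsian groups with torsion can be realized in a similar way?
\end{enumerate}

\end{document}
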